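\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,enumerate}
\usepackage{hyperref}

\title[Optimal envelopes for embedded eigenvalues]{Optimal envelopes for embedded eigenvalues of one-dimensional discrete Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\abs}[1]{\left\lvert #1 \right\rvert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\Var}{Var}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{abstract}
We study half-line discrete Schr\"odinger operators $\Delta+V$ whose potentials are dominated by a given nonincreasing sequence $W(n)\to0$. For every such $W$ and every $E\in(-2,2)$, we find the fastest possible decay of a solution at energy $E$, up to a constant factor. This gives a necessary and sufficient condition on $W$ for $E$ to be an embedded eigenvalue for some $\abs V\le W$. When $W(n)=O(1/n)$, the condition is an explicit series built from the continued fraction of the quasi-momentum. It contains the sharp Coulomb coefficient of Chu, Liu and Lyu, and it decides every borderline case.
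\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}\label{sec1}

Let $V$ be a real sequence tending to zero, and let
\begin{equation}\label{op}
(Hu)(n)=(\Delta+V)u(n)=u(n+1)+u(n-1)+V(n)u(n),\qquad n\ge1,
\end{equation}
with the boundary condition
\begin{equation}\label{bc}
u(1)\cos\varphi-u(0)\sin\varphi=0.
\end{equation}
The essential spectrum of $H$ is $[-2,2]$. We fix an interior energy
\[
E=2\cos\pi k,\qquad k\in(0,1).
\]
A \emph{solution} is a real sequence $u$ with $(Hu)(n)=Eu(n)$ for all $n\ge1$. The energy $E$ is an eigenvalue if some nonzero solution lies in $\ell^2$ and satisfies \eqref{bc}.

By an \emph{envelope} we mean a positive nonincreasing sequence $W(n)$ tending to zero. We call $W$ \emph{admissible} at $E$ if $E$ is an eigenvalue for some boundary condition and some $V$ with $\abs{V(n)}\le W(n)$ for all large $n$. Our aim is to describe all admissible envelopes.

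Earlier work answers this question for $W(n)=a/n$. In the continuous setting, von Neumann and Wigner \cite{vNW} produced a positive eigenvalue with a potential of size $1/x$. Kato \cite{Kato} showed that $o(1/x)$ is too small, and Atkinson and Everitt \cite{AE} found the optimal coefficient $\frac\pi2\sqrt E$ by means of sign-type potentials. On the lattice the coefficient depends on the arithmetic of $k$. For $q\ge1$, put
\begin{equation}\label{Dq}
D_q=\frac1q\sum_{i=0}^{q-1}\abs{\sin\frac{(2i+1)\pi}{q}}
=\begin{cases}
\dfrac{2}{q\sin\frac\pi q},& q\text{ even},\\[12pt]
\dfrac1q\cot\dfrac{\pi}{2q},& q\text{ odd},
\end{cases}
\end{equation}
and
\[
\cC(E)=\begin{cases}
\frac\pi2\sin\pi k,& k\notin\mathbb Q,\\[3pt]
D_q^{-1}\sin\pi k,& k=p/q,\ (p,q)=1.
\end{cases}
\]
Then $a/n$ is admissible for $a>\cC(E)$ and is not admissible for $a<\cC(E)$. For irrational $k$ and for even $q$ this is due to Liu \cite{Liu}, the irrational nonexistence bound going back to Remling \cite{Remling}. For odd $q$, Liu constructed the examples, and the matching bound is the main theorem of Chu, Liu and Lyu \cite{CLL}. In those papers $D_q$ is written $A_q$ for even $q$ and $B_q$ for odd $q$. Decay thresholds have also been found on $\Z^2$ \cite{GL} and at the edge of the spectrum \cite{JS}.

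It is also shown in \cite{CLL} that some potential with $\limsup n\abs{V(n)}=\cC(E)$ has the eigenvalue $E$. The coefficient alone therefore cannot decide the borderline cases. For example, the results above do not say whether $\cC(E)/n$ is admissible.

Our criterion uses the largest exponential growth rate that potentials of size $w$ can produce:
\begin{equation}\label{gamma}
\gamma(E,w)=\lim_{n\to\infty}\frac1n\max_{\abs{v_1},\dots,\abs{v_n}\le w}
\ln\left\|\begin{pmatrix}E-v_n&-1\\1&0\end{pmatrix}\cdots\begin{pmatrix}E-v_1&-1\\1&0\end{pmatrix}\right\|.
\end{equation}
Thus $e^{\gamma}$ is a joint spectral radius in the sense of Rota and Strang \cite{RS}. For an envelope $W$, set
\[
\Gamma(n)=\sum_{m=1}^n\gamma(E,W(m)).
\]

\begin{theorem}\label{main}
Let $E\in(-2,2)$ and let $W$ be any envelope.
\begin{enumerate}[(i)]
\item If $\abs{V(n)}\le W(n)$ for all large $n$, then for every nonzero solution $u$ there is $c>0$ such that
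\[
\abs{u(n)}+\abs{u(n+1)}\ge c\,e^{-\Gamma(n)},\qquad n\ge1.
\]
\item For every boundary condition \eqref{bc} there are a potential with $\abs{V(n)}\le W(n)$ for all $n\ge1$, a nonzero solution $u$ satisfying \eqref{bc}, and $C>0$ such that
\[
\abs{u(n)}+\abs{u(n+1)}\le C\,e^{-\Gamma(n)},\qquad n\ge1.
\]
\end{enumerate}
In particular, $W$ is admissible at $E$ if and only if
\begin{equation}\label{crit}
\sum_{n=1}^\infty e^{-2\Gamma(n)}<\infty.
\end{equation}
\end{theorem}

No rate of decay is required of $W$, and no arithmetic condition is imposed on $k$.

At the Coulomb scale the criterion can be written out. Let $p_j/q_j$ be the continued fraction convergents of $k$, with $q_0=1$. For $x\ge1$, let $Q(x)$ be the largest $q_j$ not exceeding $x$. If $k=p/q$, then $Q(x)=q$ for $x\ge q$.

\begin{theorem}\label{main2}
Let $E\in(-2,2)$ and let $W$ be an envelope with $W(n)=O(1/n)$. Then
\begin{equation}\label{explicit}
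2\Gamma(n)=\frac1{\sin\pi k}\sum_{m=1}^nD_{Q(m)}W(m)+O(1).
\end{equation}
Hence $W$ is admissible at $E$ if and only if
\[
\sum_{n=1}^\infty\exp\Big(-\frac1{\sin\pi k}\sum_{m=1}^nD_{Q(m)}W(m)\Big)<\infty.
\]
For rational $k$, the same conclusions hold for every envelope $W\in\ell^2$.
\end{theorem}

\begin{remark}
We have $D_{Q(m)}\to\sin\pi k/\cC(E)$ as $m\to\infty$. The sharp coefficients of \cite{Liu,CLL} are therefore the special case $W(n)=a/n$, $a\ne\cC(E)$, of Theorem \ref{main2}. The proofs below do not use those results.
\end{remark}

\begin{remark}
Some regularity of $W$ is needed. If $E=0$ and $V$ vanishes at all odd sites, then no nonzero solution is in $\ell^2$, however large $V$ is at the even sites.

We do not have a closed formula for $\gamma(E,w)$ in general, but there is one at $E=0$. The inequality $\abs{u(n+1)}\le w\abs{u(n)}+\abs{u(n-1)}$ and the potential $(-1)^nw$ show that $\sinh\gamma(0,w)=w/2$. This example also shows that $\gamma$ cannot be replaced by its linear part in (i) and (ii).
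\end{remark}

The proof has three ingredients.

\medskip
\noindent\textbf{1. Extremal norms in place of the Pr\"ufer radius.}
The Pr\"ufer radius is a Euclidean length, and its best one-step decrease depends on the Pr\"ufer angle. This is why \cite{CLL} has to follow and partition the orbit of the angle. We measure solutions instead in a Barabanov norm \cite{Bar,Wirth}, for which the best one-step decrease is the same in every direction. For $k=p/q$ and small amplitudes, the unit ball of this norm is close to a regular $2q$-gon. One computation with that polygon gives $D_q$ for both parities of $q$.

\medskip
\noindent\textbf{2. Finite variation with respect to the amplitude.}
As $W(n)$ decreases the norm changes, and each change costs a factor. The main step is to show that the total cost is finite. The optimal choice of the potential defines an injective map of the projective line that contracts a natural measure. This yields a stability estimate for the norm, and the stability estimate yields a bound on its variation. Circle maps of this kind were used for pairs of matrices by Bousch and Mairesse \cite{BM} and by Kozyakin (see \cite{Koz2}), and criteria for the uniqueness of Barabanov norms were given by Morris \cite{Morris}. Our approximation scheme is a form of the discount method of optimal control; see \cite{Koz1} for other iterative constructions of these norms.

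\medskip
\noindent\textbf{3. Summation along the continued fraction.}
For amplitudes well between $1/q_{j+1}$ and $1/q_j$, the energy behaves as if $k$ were equal to $p_j/q_j$. The passage from one convergent to the next takes $O(\ln q_j)$ dyadic scales, and on each of them the norm moves by at most a negative power of $q_j$. These contributions are summable for every $k$.

\medskip
We now turn to the \textbf{critical problem}. One might expect that $W$ is admissible exactly when
\begin{equation}\label{plain}
\sum_{n=1}^\infty\exp\Big(-\frac1{\cC(E)}\sum_{m=1}^nW(m)\Big)<\infty.
\end{equation}
Whether this is so depends on a condition of Brjuno type, which holds for almost every $k$.

\begin{corollary}\label{corB}
Admissibility at $E$ is equivalent to \eqref{plain} for all envelopes $W(n)=O(1/n)$ if and only if
\begin{equation}\label{B}
k\in\mathbb Q\qquad\text{or}\qquad\sum_j\frac{\ln q_{j+1}}{q_j^2}<\infty.
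\end{equation}
\end{corollary}

\begin{corollary}\label{corlog}
For $b\ge0$, let $W_b$ be an envelope with
\[
W_b(n)=\frac{\cC(E)}{n}\Big(1+\frac b{\ln n}\Big),\qquad n\ge2.
\]
\begin{enumerate}[(i)]
\item If $b<1$, then $W_b$ is not admissible at any $E\in(-2,2)$. In particular, $E$ is never an eigenvalue when $\abs{V(n)}\le\cC(E)/n$ for large $n$.
\item If \eqref{B} holds, then $W_b$ is admissible if and only if $b>1$.
\item There are irrational $k$ for which $W_1$ is admissible. For a residual set of $k$, no $W_b$ is admissible.
\end{enumerate}
\end{corollary}

\subsection*{Notation}
The letters $c,C$ denote positive constants that may change from line to line. In Sections \ref{sec2}--\ref{sec5}, they and all $O(\cdot)$ terms depend only on $E$. In Sections \ref{sec6} and \ref{sec7} they may also depend on $W$ and on the solution.

We write $\abs x$ for the Euclidean norm on $\R^2$ and $e_\theta=(\cos\theta,\sin\theta)$. The projective line is $\PP=\R/\pi\Z$, and $[x]\in\PP$ is the direction of $x\neq0$. The quotient of two norms is a Lipschitz function on $\PP$, and $\Var$ denotes total variation over $\PP$. For norms $N,N'$ we put
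\[
d(N,N')=\max_\PP\ln\frac N{N'}-\min_\PP\ln\frac N{N'},\qquad
\|N-N'\|=\max_{\abs x=1}\abs{N(x)-N'(x)}.
\]
The function $d$ obeys the triangle inequality and is unchanged when either norm is multiplied by a constant.

Section \ref{sec2} introduces the extremal norms, and Section \ref{sec3} proves the stability estimate. The variation of the norms is bounded on one dyadic scale in Section \ref{sec4} and on all scales in Section \ref{sec5}. Theorems \ref{main} and \ref{main2} are proved in Section \ref{sec6}, and the two corollaries in Section \ref{sec7}.

\section{Basic Lemmas}\label{sec2}

For a solution $u$ and $n\ge0$, let
\[
X_n=\Big(\frac{u(n+1)-u(n)\cos\pi k}{\sin\pi k},\ u(n)\Big).
\]
These are the modified Pr\"ufer coordinates of \cite{KLS}, and $\abs{X_n}$ is comparable to $\abs{u(n)}+\abs{u(n+1)}$. We run the equation backwards. A direct computation gives
\begin{equation}\label{back}
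X_{n-1}=M_{V(n)/\sin\pi k}\,X_n,\qquad M_v=\cR(I+vZ),
\end{equation}
where
\[
\cR=\begin{pmatrix}\cos\pi k&\sin\pi k\\-\sin\pi k&\cos\pi k\end{pmatrix},\qquad
Z=\begin{pmatrix}0&1\\0&0\end{pmatrix}.
\]
The matrices in \eqref{gamma} send $(u(n),u(n+1))$ to $(u(n-1),u(n))$, so they are simultaneously conjugate to the matrices $M_v$. Hence the joint spectral radius of $\{M_v:\abs v\le t\}$ is
\[
\rho(t)=e^{g(t)},\qquad g(t)=\gamma(E,t\sin\pi k).
\]

For a norm $N$, define the norm
\[
(\cB_tN)(x)=\max_{\abs v\le t}N(M_vx)=\max\{N(M_{-t}x),N(M_tx)\}.
\]
The second equality holds by convexity. The operator $\cB_t$ is monotone and homogeneous, and it commutes with finite maxima. Iteration shows that
\begin{equation}\label{sandwich}
aN\le\cB_t^qN\le bN\quad\Longrightarrow\quad a\le\rho(t)^q\le b.
\end{equation}

\begin{lemma}[Barabanov \cite{Bar}; see also \cite{Wirth}]\label{bar}
Let $\mathcal M$ be a compact set of real $2\times2$ matrices with no common invariant line, and let $\rho$ be its joint spectral radius. Then there is a norm $N$ such that $\max_{M\in\mathcal M}N(Mx)=\rho N(x)$ for all $x$.
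\end{lemma}

The rotation $\cR=M_0$ has no invariant line. So for each $t\in(0,1]$ we can fix a norm $N_t$ with
\begin{equation}\label{Nt}
\cB_tN_t=\rho(t)N_t,\qquad\min_{\abs x=1}N_t(x)=1.
\end{equation}

\begin{lemma}\label{basic}
For $t,t'\in(0,1]$,
\[
\abs x\le N_t(x)\le C\abs x,\qquad ct\le g(t)\le t,\qquad\abs{g(t)-g(t')}\le C\abs{t-t'}.
\]
\end{lemma}

\begin{proof}
Since $\|M_v\|\le1+\abs v$, we have $g(t)\le t$ and $\rho(t)\le2$. Choose a unit vector $x_0$ with $N_t(x_0)=1$. Then $N_t(\cR x_0)\le2$ by \eqref{Nt}. Every unit vector is a combination of $x_0$ and $\cR x_0$ with coefficients at most $1/\sin\pi k$ in absolute value. This proves the first assertion.

The convex set $\Omega=\{x:N_t(\cR x)\le1\}$ lies in the unit disc and contains a disc of radius $c$ about the origin. By \eqref{Nt}, the set $\{x:(I\pm tZ)x\in\Omega\text{ for both signs}\}$ has area $\rho(t)^{-2}\abs\Omega$. It is obtained from $\Omega$ by shortening the horizontal chord at each height $y$ by $2t\abs y$, or deleting the chord if it is too short. The area removed is at least $ct$. Thus $2g(t)\ge1-\rho(t)^{-2}\ge ct$.

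Finally, $\abs{\cB_{t'}N_t-\cB_tN_t}\le C\abs{t-t'}N_t$. By \eqref{sandwich}, this gives $\abs{\rho(t')-\rho(t)}\le C\abs{t-t'}$, and the last assertion follows because $\rho\ge1$.
\end{proof}

\begin{lemma}\label{switch}
Let $N$ be a norm, $t>0$, and $f(\xi)=N(\cR(\xi,1))$. There is $a\in\R$ such that
\[
(\cB_tN)(\xi,1)=\begin{cases}f(\xi-t),&\xi\le a,\\ f(\xi+t),&\xi\ge a.\end{cases}
\]
This function of $\xi$ is nonincreasing on $(-\infty,a]$ and nondecreasing on $[a,\infty)$.
\end{lemma}

\begin{proof}
We have $N(M_v(\xi,1))=f(\xi+v)$. The function $f$ is convex and tends to $+\infty$ in both directions. Hence $f(\xi+t)-f(\xi-t)$ is continuous, is nondecreasing, and takes both signs. Let $a$ be one of its zeros. The formula follows. Since $f(a-t)=f(a+t)$, the convex function $f$ is nonincreasing on $(-\infty,a-t]$ and nondecreasing on $[a+t,\infty)$.
\end{proof}

\section{Technical Preparations}\label{sec3}

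We first show that a norm which almost solves \eqref{Nt} is almost a multiple of $N_t$.

\begin{proposition}\label{stab}
Let $0<t\le1$, and let $N$ be a norm with $N(x)\le K\abs x$. Put
\[
h=\frac N{N_t},\qquad\tilde h=\frac{\cB_tN}{\cB_tN_t}=\frac{\rho(t)^{-1}\cB_tN}{N_t}.
\]
Then for every integer $L\ge0$,
\[
\Var h\le L\Var(h-\tilde h)+CKe^{-ctL}.
\]
\end{proposition}

\begin{proof}
Let $a$ and $a_*$ be the points given by Lemma \ref{switch} for $N$ and $N_t$, respectively. Define $F:\PP\to\PP$ by $F[(1,0)]=[\cR(1,0)]$ and
\[
F[(\xi,1)]=\begin{cases}[\cR(\xi-t,1)],&\xi<a_*,\\ [\cR(\xi+t,1)],&\xi\ge a_*.\end{cases}
\]
The map $F$ is injective. On each of the two arcs it is induced by one matrix $M\in\{M_{-t},M_t\}$, it preserves orientation, and $N_t(Mx)=\rho(t)N_t(x)$.

For a Borel set $U\subset\PP$, let $m(U)$ be the area of $\{x:N_t(x)\le1,\ [x]\in U\}$. If $U$ lies in one of the two arcs, then $M$ maps this set onto $\{x:N_t(x)\le\rho(t),\ [x]\in FU\}$. Since $\det M=1$ and $F$ is injective, we get $m(FU)=\rho(t)^{-2}m(U)$ for all $U$. By Lemma \ref{basic}, $m$ is comparable to Lebesgue measure. Therefore
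\begin{equation}\label{shrink}
\operatorname{Leb}(F^L\PP)\le Ce^{-ctL}.
\end{equation}

Let $J\subset\PP$ be the closed arc on which $\xi$ lies between $a$ and $a_*$. Off $J$, Lemma \ref{switch} selects the same sign for $N$ and for $N_t$, so $\tilde h=h\circ F$ there. On $J$, one of the positive functions $(\cB_tN)(\xi,1)$ and $(\cB_tN_t)(\xi,1)$ is nonincreasing and the other is nondecreasing. Hence $\tilde h$ is monotone on $J$. We orient $\PP$ so that $\tilde h$ is nonincreasing on $J$.

For a Lipschitz function $\phi$ on $\PP$, put $\mu_\phi(U)=\int_U(\phi')^+d\theta$, so that $\mu_\phi(\PP)=\frac12\Var\phi$. By the previous paragraph and a change of variables,
\[
\mu_{\tilde h}(U)=\mu_{\tilde h}(U\setminus J)=\mu_h(F(U\setminus J))\le\mu_h(FU).
\]
Consequently
\[
\mu_h(U)\le\mu_{\tilde h}(U)+\mu_{h-\tilde h}(U)\le\mu_h(FU)+\tfrac12\Var(h-\tilde h).
\]
Apply this to $U=\PP,F\PP,\dots,F^{L-1}\PP$ in turn. Since $\abs{h'}\le CK$, the remaining term $\mu_h(F^L\PP)$ is at most $CKe^{-ctL}$ by \eqref{shrink}.
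\end{proof}

For $\tau\in(0,1]$ and a sequence of signs $\sigma=(\sigma_1,\sigma_2,\dots)$, let
\[
\Phi^\sigma_n(\tau)=\rho(\tau)^{-n}M_{\sigma_n\tau}\cdots M_{\sigma_1\tau},\qquad\Phi_0^\sigma(\tau)=I.
\]
By \eqref{Nt}, for every $x$ and $\sigma$,
\begin{equation}\label{greedy}
N_\tau(\Phi^\sigma_n(\tau)x)\le N_\tau(x)\qquad\text{for all }n.
\end{equation}
For each $x$, choosing the signs one at a time gives a $\sigma$ for which equality holds for all $n$. It also follows that $\|\Phi_n^\sigma(\tau)\|\le C$. We write
\[
g_2(\tau,r)=g(\tau+r)+g(\tau-r)-2g(\tau).
\]

\begin{lemma}\label{taylor}
Let $\Phi=\Phi_n^\sigma$ and $r>0$. Whenever the parameters involved lie in $(0,1]$,
\begin{gather}
\|\Phi(\tau\pm r)-\Phi(\tau)\|\le Cnr,\label{T1}\\
\|\Phi(\tau+r)+\Phi(\tau-r)-(2-ng_2(\tau,r))\Phi(\tau)\|\le Cn^2r^2.\label{T2}
\end{gather}
\end{lemma}

\begin{proof}
Let $\Psi_i(\tau)=\rho(\tau)^{-1}M_{\sigma_i\tau}$ and $Y_i^\pm=\Psi_i(\tau\pm r)-\Psi_i(\tau)$. Since $g$ is Lipschitz,
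\[
Y_i^\pm=-(g(\tau\pm r)-g(\tau))\Psi_i(\tau)\pm r\rho(\tau)^{-1}\sigma_i\cR Z+O(r^2).
\]
So $Y_i^\pm=O(r)$ and $Y_i^++Y_i^-=-g_2(\tau,r)\Psi_i(\tau)+O(r^2)$. Write $\Phi^{>i}$ and $\Phi^{<i}$ for the products of the factors with index larger and smaller than $i$. These products are uniformly bounded, and
\[
\Phi(\tau\pm r)-\Phi(\tau)=\sum_{i=1}^n\Phi^{>i}(\tau\pm r)\,Y_i^\pm\,\Phi^{<i}(\tau).
\]
This gives \eqref{T1}. By \eqref{T1}, replacing $\Phi^{>i}(\tau\pm r)$ with $\Phi^{>i}(\tau)$ changes the sum by $O(n^2r^2)$. Adding the two resulting identities gives \eqref{T2}.
\end{proof}

\section{Variation of the Extremal Norms on One Scale}\label{sec4}

The next result says that if the norms $N_\tau$ stay close together on one dyadic scale, then their total variation on that scale is small as well.

\begin{proposition}\label{onescale}
Let $0<t\le\frac13$ and $\omega=\sup\{d(N_\tau,N_t):\frac t2\le\tau\le3t\}$. Then for all $t\le\tau_0\le\dots\le\tau_m\le2t$,
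\[
\sum_{i=1}^md(N_{\tau_{i-1}},N_{\tau_i})\le C\omega^{1/16}.
\]
\end{proposition}

\begin{proof}
By Lemma \ref{basic}, $\omega\le C$, and we may assume $\omega>0$. All parameters below lie in $[\frac t2,3t]$. For $0<r\le t$ we write $\delta=r/t$.

\smallskip
\noindent\textbf{Step 1. A rapidly convergent approximation.}
Let $\kappa_j=2^{-j}t$. Define norms $P_j(\tau)$ by $P_0(\tau)=N_t$ and
\begin{equation}\label{Pj}
P_j(\tau)(x)=\sup_\sigma\sum_{n=0}^\infty\kappa_j(1-\kappa_j)^n\,P_{j-1}(\tau)\big(\Phi_n^\sigma(\tau)x\big),\qquad j\ge1.
\end{equation}
Splitting off the first sign, we obtain
\begin{equation}\label{resolvent}
P_j(\tau)=\kappa_jP_{j-1}(\tau)+(1-\kappa_j)\rho(\tau)^{-1}\cB_\tau P_j(\tau).
\end{equation}
Let $h_j=P_j(\tau)/N_\tau$. By \eqref{greedy} and its equality case, the intervals $[\min h_j,\max h_j]$ decrease with $j$. In particular $c\le h_j\le C$.

Apply Proposition \ref{stab} at the parameter $\tau$ to the norm $P_j(\tau)$, with $L=\lfloor1/(128\kappa_j)\rfloor$. By \eqref{resolvent},
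\[
h_j-\tilde h_j=\frac{\kappa_j}{1-\kappa_j}(h_{j-1}-h_j).
\]
Hence
\[
\Var h_j\le\tfrac1{64}(\Var h_{j-1}+\Var h_j)+Ce^{-c2^j}.
\]
Since $\Var h_0\le C$, it follows that $\Var h_j\le C16^{-j}$. The nested intervals therefore shrink to a point $b(\tau)\in[\min h_0,\max h_0]$. Put $\widehat N_\tau=b(\tau)N_\tau$. Then $\widehat N_\tau$ is uniformly comparable to the Euclidean norm, and
\begin{equation}\label{approx}
\|P_j(\tau)-\widehat N_\tau\|\le C16^{-j},\qquad\|\widehat N_\tau-N_t\|\le C\omega.
\end{equation}

\smallskip
\noindent\textbf{Step 2. Dependence on $\tau$.}
Substituting \eqref{Pj} into itself gives
\begin{equation}\label{tree}
P_j(\tau)(x)=\sup\sum_{\mathbf n\in\Z_{\ge0}^j}p(\mathbf n)\,N_t\big(\Phi_{\abs{\mathbf n}}^{\sigma(\mathbf n)}(\tau)x\big),\qquad
p(\mathbf n)=\prod_{i=1}^j\kappa_i(1-\kappa_i)^{n_i}.
\end{equation}
Here $\abs{\mathbf n}=n_1+\dots+n_j$, and the supremum runs over a set of assignments $\mathbf n\mapsto\sigma(\mathbf n)$ that does not depend on $\tau$. The weights $p$ are the law of $j$ independent geometric variables. So
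\[
\sum p(\mathbf n)\abs{\mathbf n}\le C2^j/t,\qquad\sum p(\mathbf n)\abs{\mathbf n}^2\le C4^j/t^2.
\]

By \eqref{T1} and \eqref{tree}, $\|P_j(\tau+r)-P_j(\tau)\|\le C2^j\delta$. Choosing $2^j$ comparable to $\delta^{-1/5}$ and using \eqref{approx}, we get
\begin{equation}\label{holder}
d(N_{\tau+r},N_\tau)\le C\|\widehat N_{\tau+r}-\widehat N_\tau\|\le C\delta^{4/5}.
\end{equation}

By \eqref{T2} and the triangle inequality, for $\abs x=1$ and $\Phi=\Phi_n^\sigma$,
\[
2N_t(\Phi(\tau)x)\le N_t(\Phi(\tau+r)x)+N_t(\Phi(\tau-r)x)+C\big(n\abs{g_2(\tau,r)}+n^2r^2\big).
\]
Sum with the weights $p$ and take the supremum. On the unit circle this gives
\[
2P_j(\tau)\le P_j(\tau+r)+P_j(\tau-r)+C\big(2^j\abs{g_2(\tau,r)}/t+4^j\delta^2\big).
\]
Now choose $2^j$ comparable to $\delta^{-1/3}$. By \eqref{approx}, on the unit circle,
\begin{equation}\label{mid}
2\widehat N_\tau\le\widehat N_{\tau+r}+\widehat N_{\tau-r}+\mathcal E(\tau,r),\qquad
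\mathcal E(\tau,r)=C\Big(\delta^{4/3}+\delta^{-1/3}\frac{\abs{g_2(\tau,r)}}t\Big).
\end{equation}

\smallskip
\noindent\textbf{Step 3. The error is small on average.}
Fix $x\ne0$ and choose $\sigma$ with equality in \eqref{greedy}. Using \eqref{greedy} at $\tau\pm r$ and then \eqref{holder}, we have
\[
N_\tau(\Phi_n^\sigma(\tau\pm r)x)\le e^{d(N_\tau,N_{\tau\pm r})}N_\tau(x)\le(1+C\delta^{4/5})N_\tau(x).
\]
So \eqref{T2} gives $-ng_2(\tau,r)\le C\delta^{4/5}+Cn^2r^2$ for every $n$. Take $n=\lceil\delta^{2/5}/r\rceil$, noting that $\delta^{2/5}/r\ge1$. We obtain
\[
g_2(\tau,r)\ge-Ct\delta^{7/5}.
\]
Let $I$ be an interval of length $t$ whose $r$-neighborhood lies in $[\frac t2,3t]$. The integral $\int_Ig_2(\tau,r)\,d\tau$ reduces to boundary terms, which are $O(r^2)$ because $g$ is Lipschitz. Together with the lower bound, this gives $\int_I\abs{g_2(\tau,r)}\,d\tau\le Ct^2\delta^{7/5}$. Hence
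\begin{equation}\label{avg}
\int_I\mathcal E(\tau,r)\,d\tau\le Ct\delta^{16/15}=Cr\delta^{1/15}.
\end{equation}

\smallskip
\noindent\textbf{Step 4. Passing to small increments.}
For $r\le t/2$, put
\[
U_\pm(r)=\frac1r\int_t^{2t}\max_{\abs x=1}\big(\widehat N_{\tau\pm r}(x)-\widehat N_\tau(x)\big)^+d\tau.
\]
For $r\le t/4$, inequality \eqref{mid} centered at $\tau\pm r$ reads
\[
2(\widehat N_{\tau\pm r}-\widehat N_\tau)\le\widehat N_{\tau\pm2r}-\widehat N_\tau+\mathcal E(\tau\pm r,r).
\]
By \eqref{avg}, it follows that $U_\pm(r)\le U_\pm(2r)+C\delta^{1/15}$.

Let $r_0=\delta_0t$, where $\delta_0=c\,\omega^{15/16}$ and $c$ is so small that $\delta_0\le\frac12$. By \eqref{approx}, $U_\pm(r_0)\le C\omega/\delta_0$. Summing a geometric series, we get for all $r=2^{-i}r_0$, $i\ge0$,
\[
U_\pm(r)\le C\omega/\delta_0+C\delta_0^{1/15}\le C\omega^{1/16}.
\]

The average $\frac1r\int_\tau^{\tau+r}\widehat N_s\,ds$ has $\tau$-derivative $\frac1r(\widehat N_{\tau+r}-\widehat N_\tau)$. Its total variation over $[t,2t-r]$, measured in $\|\cdot\|$, is therefore at most $U_+(r)+U_-(r)$. Let $r=2^{-i}r_0\to0$. Since $\tau\mapsto\widehat N_\tau$ is continuous by \eqref{holder}, its total variation over $[t,2t]$ is at most $C\omega^{1/16}$. As $d(N_\tau,N_{\tau'})\le C\|\widehat N_\tau-\widehat N_{\tau'}\|$, the proposition follows.
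\end{proof}

\section{Arithmetic Estimates}\label{sec5}

We compare $N_t$ first with a disc and then with a regular polygon. For $qt\le1$ and $\abs{v_j}\le t$, we have the expansion
\begin{equation}\label{expand}
M_{v_{q-1}}\cdots M_{v_0}=\cR^q\Big(I+\sum_{j=0}^{q-1}v_jZ_j\Big)+O(q^2t^2),\qquad Z_j=\cR^{-j}Z\cR^j,
\end{equation}
where
\begin{equation}\label{Zj}
\langle Z_je_\theta,e_\alpha\rangle=\sin(\theta-\pi kj)\cos(\alpha-\pi kj).
\end{equation}
From \eqref{Dq} we also have
\begin{equation}\label{Dasym}
cq^{-2}\le(-1)^q\Big(D_q-\frac2\pi\Big)\le Cq^{-2},\qquad q\ge1.
\end{equation}

\begin{lemma}\label{disc}
Let $(p,q)=1$, $\abs{k-p/q}\le q^{-2}$ and $0<t\le1$. Then
\[
d(N_t,\abs{\,\cdot\,})+\abs{\frac{2g(t)}t-\frac2\pi}\le C\Big(\frac1q+qt\Big).
\]
\end{lemma}

\begin{proof}
The left side is bounded, so we may assume $qt\le1$. For a unit vector $x$, the directions $[\cR^jx]$, $0\le j<q$, lie within $\pi/q$ of $q$ equally spaced points of $\PP$. By \eqref{Nt}, $N_t(\cR x)=N_t(x)+O(t)$, and so $N_t(\cR^jx)=N_t(x)+O(qt)$. Since $N_t$ is uniformly Lipschitz, the bound on $d$ follows.

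Let $N$ be the Euclidean norm. By \eqref{expand}, \eqref{Zj} and a Riemann sum,
\[
(\cB_t^qN)(e_\theta)=1+\frac t2\sum_{j=0}^{q-1}\abs{\sin(2\theta-2\pi kj)}+O(q^2t^2)=1+\frac{qt}\pi+O(t+q^2t^2).
\]
Now use \eqref{sandwich} and $\rho(t)^q=1+qg(t)+O(q^2t^2)$.
\end{proof}

For $q\ge2$, let
\[
\Pi_q(x)=\max_{\alpha\in\Lambda}\langle x,e_\alpha\rangle,\qquad\Lambda=\frac\pi q\Big(\Z+\frac12\Big).
\]
The unit ball of $\Pi_q$ is a regular $2q$-gon, and $\cos\frac\pi{2q}\,\abs x\le\Pi_q(x)\le\abs x$.

\begin{lemma}\label{polygon}
Let $(p,q)=1$, $q\ge2$ and $0<t\le1$. Put $\eta=\abs{k-p/q}$ and $\beta=q^4t+q^3\eta/t$. Then
\[
\abs{\frac{2g(t)}t-D_q}\le C\beta,\qquad d(N_t,\Pi_q)\le C\beta^{1/2}.
\]
\end{lemma}

\begin{proof}
Both left sides are bounded, so we may assume $\beta\le\frac12$. Then $t\le1/(2q^2)$. Put $\epsilon=q^2t^2+q\eta$, so that $q^2\epsilon=t\beta$.

Replacing $k$ by $p/q$ in \eqref{expand} costs $O(q\eta)$, and it turns $\cR^q$ into $\pm I$. For $\alpha\in\Lambda$, the angles $\alpha-\pi pj/q$ with $0\le j<q$ run modulo $\pi$ through $\alpha_i=\frac\pi q(i+\frac12)$, $0\le i<q$. So \eqref{Zj} gives
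\begin{equation}\label{maxalpha}
(\cB_t^q\Pi_q)(e_\theta)=\max_{\alpha\in\Lambda}\big\{\cos(\theta-\alpha)+tT(\theta-\alpha)\big\}+O(\epsilon),
\end{equation}
where
\[
T(\phi)=\sum_{i=0}^{q-1}\abs{\cos\alpha_i}\,\abs{\sin(\alpha_i+\phi)}.
\]

If $\abs\phi\le\frac\pi{2q}$, then $\sin(\alpha_i+\phi)\ge0$ for all $i$. The symmetry $\alpha_i\mapsto\pi-\alpha_i$ shows that $\sum\abs{\cos\alpha_i}\cos\alpha_i=0$. Hence
\[
T(\phi)=\cos\phi\sum_{i=0}^{q-1}\abs{\cos\alpha_i}\sin\alpha_i=\frac q2D_q\cos\phi.
\]
If $\abs\phi=\frac\pi{2q}+z\le\pi$ with $z\ge0$, then $T(\phi)\le T(\frac\pi{2q})+qz$, while
\[
\cos\frac\pi{2q}-\cos\phi=2\sin\Big(\frac\pi{2q}+\frac z2\Big)\sin\frac z2\ge\frac{2z}{\pi q}\ge tqz.
\]
So the maximum in \eqref{maxalpha} is attained at the $\alpha$ nearest to $\theta$. We conclude that
\begin{equation}\label{eigen}
\cB_t^q\Pi_q=\Big(1+\frac q2D_qt+O(\epsilon)\Big)\Pi_q.
\end{equation}
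By \eqref{sandwich}, $qg(t)=\frac q2D_qt+O(\epsilon)$. Since $\epsilon/(qt)\le\beta$, the first estimate follows.

For the second, write $\rho=\rho(t)$ and let
\[
N=\max_{0\le i<q}\rho^{-i}\cB_t^i\Pi_q,\qquad N'=\rho^{-1}\cB_tN=\max_{1\le i\le q}\rho^{-i}\cB_t^i\Pi_q.
\]
The norm $\Pi_q$ is invariant under rotation by $\pi p/q$. Hence $\|N-\Pi_q\|\le C(qt+q\eta)\le C\beta$, and $\Pi_q\le N\le C\abs{\,\cdot\,}$. By \eqref{eigen}, $\|\rho^{-q}\cB_t^q\Pi_q-\Pi_q\|\le C\epsilon$, so $N'/N=1+O(\epsilon)$.

All these norms have polygonal unit balls. By Lemma \ref{switch}, applying $\cB_t$ adds at most two corner directions, namely $[(a,1)]$ and $[(1,0)]$. So $\cB_t^i\Pi_q$ is a maximum of at most $q+2i$ absolute values of linear forms. Each of $N,N'$ is then a maximum of at most $3q^2$ of them. Thus $\PP$ splits into at most $6q^2$ arcs on which $N'/N$ is a quotient of two linear forms, and hence is monotone. It follows that $\Var(N'/N)\le Cq^2\epsilon$.

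In the notation of Proposition \ref{stab}, $h-\tilde h=h\,(1-N'/N)$, and $h$ is uniformly bounded and Lipschitz. Therefore $\Var(h-\tilde h)\le Cq^2\epsilon=Ct\beta$. Taking $L=\lceil t^{-1}\beta^{-1/2}\rceil$, we get $\Var h\le C\beta^{1/2}$. Since $h\ge c$, this gives $d(N_t,N)\le C\beta^{1/2}$, and the second estimate follows.
\end{proof}

We now combine the two lemmas. The convergents of $k$ satisfy
\[
\abs{k-\frac{p_j}{q_j}}\le\frac1{q_jq_{j+1}},\qquad q_{j+2}\ge2q_j.
\]
If $k$ is rational and $q_j$ is the last denominator, we set $q_{j+1}=\infty$. Fix $l_0\ge2$ with $Q(2^{l_0/2})\ge2$.

\begin{lemma}\label{scales}
There are numbers $\omega_l>0$, $l\ge l_0$, with $\sum_l\omega_l^\alpha<\infty$ for every $\alpha>0$, such that for $t=2^{-l}$ and $\frac t2\le\tau\le3t$,
\[
d(N_\tau,N_t)+\abs{\frac{2g(\tau)}\tau-D_{Q(1/t)}}\le C\omega_l.
\]
\end{lemma}

\begin{proof}
Let $q=q_j$ and $q'=q_{j+1}$ be determined by $(q')^{-2}<t\le q^{-2}$. Put
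\begin{equation}\label{omega}
\omega_l=\min\Big\{\frac1q,\ \ q't,\ \ q^2\Big(t+\frac1{q't}\Big)^{1/2}\Big\}.
\end{equation}
Apply Lemma \ref{disc} with $q$ and, if $q'<\infty$, with $q'$. This bounds $d(N_\tau,\abs{\,\cdot\,})$ and $\abs{2g(\tau)/\tau-2/\pi}$ by $C$ times each of the first two entries of \eqref{omega}. Lemma \ref{polygon} bounds $d(N_\tau,\Pi_q)$ and $\abs{2g(\tau)/\tau-D_q}$ by $C$ times the third entry; here we use that $2g(\tau)/\tau$ is bounded. The estimate for $d(N_\tau,N_t)$ follows from the triangle inequality.

For the estimate on $g$ we distinguish two cases. If $1/t<q'$, then $Q(1/t)=q$ and the second entry exceeds $1$. The claim follows since $\abs{D_q-2/\pi}\le C/q$. If $1/t\ge q'$, then the third entry exceeds $1$. The claim follows since, by \eqref{Dasym},
\[
\abs{D_{Q(1/t)}-2/\pi}\le C(q')^{-2}\le C\min\{1/q,\,q't\}.
\]

It remains to sum $\omega_l^\alpha$; here the constants may depend on $\alpha$. Fix $j$. The dyadic $t$ with $t\le1/(qq')$ contribute at most $Cq^{-\alpha}$, by the second entry and a geometric series. Those with $q^6/q'\le t\le q^{-6}$ contribute at most $Cq^{-\alpha}$, by the third entry and two geometric series. There remain $O(\ln q)$ values of $t$, each of which contributes at most $q^{-\alpha}$. Finally, $\sum_jq_j^{-\alpha}\ln q_j<\infty$ because $q_j$ grows at least geometrically.
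\end{proof}

\begin{corollary}\label{BV}
For every nonincreasing sequence $(t_n)$ in $(0,2^{-l_0}]$,
\[
\sum_nd(N_{t_n},N_{t_{n+1}})\le C.
\]
\end{corollary}

\begin{proof}
Inserting the points $2^{-l}$ into the sequence can only increase the sum. By Proposition \ref{onescale} and Lemma \ref{scales}, the interval $[2^{-l},2^{-l+1}]$ then contributes at most $C\omega_l^{1/16}$.
\end{proof}

\section{The Sharp Bound for General Envelopes}\label{sec6}

Put $t_n=W(n)/\sin\pi k$, so that $\Gamma(n)=\sum_{m\le n}g(t_m)$. Choose $n_0$ with $t_{n_0}\le2^{-l_0}$.

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
For $n\ge n_0$, let $N^{(n)}$ be the multiple of $N_{t_n}$ that equals $1$ at $(1,0)$, and let $d_n=d(N_{t_n},N_{t_{n+1}})$. The norms $N^{(n)}$ are uniformly comparable to the Euclidean norm, and
\begin{equation}\label{dn}
e^{-d_n}N^{(n)}\le N^{(n+1)}\le e^{d_n}N^{(n)},\qquad\sum_{n\ge n_0}d_n\le C,
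\end{equation}
by Corollary \ref{BV}.

\smallskip
(i) Increase $n_0$ so that $\abs{V(n)}\le W(n)$ for $n\ge n_0$. By \eqref{back}, \eqref{Nt} and \eqref{dn}, for $n>n_0$,
\[
N^{(n-1)}(X_{n-1})\le e^{d_{n-1}}N^{(n)}(X_{n-1})\le e^{d_{n-1}+g(t_n)}N^{(n)}(X_n).
\]
Multiplying these inequalities gives $\abs{X_n}\ge ce^{-\Gamma(n)}\abs{X_{n_0}}$ for $n\ge n_0$. Since no $X_n$ vanishes, (i) follows.

\smallskip
(ii) Fix $n_1>n_0$ and any $X_{n_1}\ne0$. For $n=n_1,n_1-1,\dots,n_0+1$, choose $V(n)=\pm W(n)$ so that the vector $X_{n-1}$ given by \eqref{back} satisfies $N^{(n)}(X_{n-1})=e^{g(t_n)}N^{(n)}(X_n)$. This is possible by \eqref{Nt}. Rescale so that $\abs{X_{n_0}}=1$. By \eqref{dn},
\begin{equation}\label{upper}
\abs{X_n}\le Ce^{-\Gamma(n)}
\end{equation}
for $n_0\le n\le n_1$, with $C$ independent of $n_1$. Let $n_1\to\infty$ along a subsequence on which $X_{n_0}$ converges and each $V(n)$ is eventually constant. We obtain a potential $V_*(n)=\pm W(n)$, $n>n_0$, and nonzero vectors $X^*_n$ that obey \eqref{back} and \eqref{upper} for all $n>n_0$.

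It remains to meet the boundary condition, which prescribes the direction $[X_0]$. If $\sum W(n)<\infty$, then $\Gamma$ is bounded and $V=0$ has the required properties. So assume $\sum W(n)=\infty$. For $n_2>n_0$ and $s\in[0,1]$, let
\[
V_s(n)=\begin{cases}0,&n\le n_0,\\ sW(n),&n_0<n\le n_2,\\ V_*(n),&n>n_2.\end{cases}
\]
Take the solution with $X_n=X_n^*$ for $n\ge n_2$. It satisfies \eqref{upper} with some constant.

For $0\le v\le1$, the shear $I+vZ$ turns $x=(\xi,y)$ clockwise through an angle $\phi\in[0,\pi)$ with
\[
\phi\ge\sin\phi=\frac{vy^2}{\abs x\,\abs{(I+vZ)x}}\ge\frac{vy^2}{2\abs x^2}.
\]
So $X_0$ points in the direction of $X_{n_2}^*$ turned clockwise through $\pi kn_2+\Theta(s)$. Here $\Theta$ is continuous, $\Theta(0)=0$, and
\[
\Theta(1)\ge\frac12\sum_{n_0<n\le n_2}t_n\frac{u(n)^2}{\abs{X_n}^2},
\]
where $u$ is the solution for $s=1$. We have $\abs{X_{n-1}}^2\le C(u(n-1)^2+u(n)^2)$ and $\abs{X_n}\le2\abs{X_{n-1}}$. Hence any two consecutive ratios $u(n)^2/\abs{X_n}^2$ add up to at least a constant $c$ depending only on $E$. Since $t_n$ is nonincreasing and not summable, $\Theta(1)\ge\pi$ for large $n_2$. Then $[X_0]$ takes every value in $\PP$ as $s$ runs over $[0,1]$. This proves (ii).

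\smallskip
The criterion \eqref{crit} is necessary by (i) and sufficient by (ii).
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main2}}]
If $k=p/q$, then Lemma \ref{polygon} with $\eta=0$ gives $2g(t)=D_qt+O(t^2)$. This proves \eqref{explicit} for all envelopes $W\in\ell^2$.

Now let $k$ be arbitrary and $t_m\le K/m$. For $m\ge n_0$, let $x_m$ be the power of $2$ with $1/x_m\le t_m<2/x_m$. If $x_m=2^l$, then $m\le K2^l$ and $t_m<2^{-l+1}$. So the sum of $t_m$ over all such $m$ is at most $2K$. By Lemma \ref{scales},
\[
\sum_{m\ge n_0}\abs{2g(t_m)-D_{Q(x_m)}t_m}\le CK\sum_l\omega_l<\infty.
\]

It remains to replace $x_m$ by $m$. By \eqref{Dasym}, $\abs{D_{Q(x_m)}-D_{Q(m)}}$ is at most $C\sum q_{j-1}^{-2}$, where the sum is over those $j$ with $m<q_j\le x_m$ or $x_m<q_j\le m$. Fix $j$. The first alternative holds for fewer than $q_j$ values of $m$, and for these $t_m<2/q_j$. The second forces $1/q_j<t_m\le K/q_j$, and hence $m<Kq_j$. Therefore
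\[
\sum_{m\ge n_0}\abs{D_{Q(x_m)}-D_{Q(m)}}t_m\le C(2+K^2)\sum_jq_{j-1}^{-2}<\infty.
\]
This proves \eqref{explicit}. The criterion follows from Theorem \ref{main}.
\end{proof}

\section{Critical Cases}\label{sec7}

For rational $k$, the series in Theorem \ref{main2} converges exactly when \eqref{plain} holds. This gives Corollary \ref{corB} and parts (i) and (ii) of Corollary \ref{corlog} in that case. From now on $k$ is irrational. For an envelope $W(n)=O(1/n)$, put
\begin{gather*}
\nu(m)=\frac{W(m)}{\cC(E)},\qquad\chi(m)=\frac\pi2D_{Q(m)}-1,\\
S(n)=\sum_{m\le n}\nu(m),\qquad G(n)=\sum_{m\le n}\chi(m)\nu(m).
\end{gather*}
By Theorem \ref{main2}, $W$ is admissible if and only if $\sum e^{-S(n)-G(n)}<\infty$, while \eqref{plain} says that $\sum e^{-S(n)}<\infty$. By \eqref{Dasym}, $\abs{\chi(m)}$ is comparable to $Q(m)^{-2}$, and $\chi(m)>0$ exactly when $Q(m)$ is even. Since $\sum q_j^{-2}\ln q_j<\infty$, condition \eqref{B} is equivalent to $\sum\abs{\chi(m)}/m<\infty$.

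\begin{proof}[\textbf{Proof of Corollary \ref{corB}}]
If \eqref{B} holds, then $G$ is bounded, and the two series converge together.

Suppose that \eqref{B} fails. We first find a nonincreasing sequence $\nu_*$ with $2/m\le\nu_*(m)\le3/m$ such that $\sum\chi(m)\nu_*(m)$ has unbounded partial sums. If $\sum\chi(m)/m$ has unbounded partial sums, take $\nu_*(m)=2/m$. Otherwise $\sum\chi(m)^+/m=\infty$. In that case let $a(m)=3$ if $\chi(m)>0$, and $a(m)=2$ if not. Then $\sum\chi(m)a(m)/m=+\infty$, and we take $\nu_*(m)=\min_{i\le m}a(i)/i$. This differs from $a(m)/m$ only if $m<\frac32Q(m)$, which changes the partial sums by $O(\sum q_j^{-2})=O(1)$.

Choose $\sigma\in\{1,-1\}$ so that $\sigma\sum_{m\le n}\chi(m)\nu_*(m)$ is unbounded above. Let $b_l=1$ if $\sigma=1$, and $b_l=l^{-2}$ if $\sigma=-1$. We construct integers $0=n_1<n_1'<n_2<n_2'<\cdots$ and put
\[
\nu=\nu_*\ \text{ on }(n_l,n_l'],\qquad\nu=\nu_*(n_{l+1})\ \text{ on }(n_l',n_{l+1}].
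\]
Then $W=\cC(E)\nu$ is an envelope with $W(n)=O(1/n)$. Given $n_l$, choose $n_l'$ so that
\[
\sigma G(n_l')\ge l,\qquad n_l'e^{-S(n_l')}\le b_l/2.
\]
This is possible because $\nu_*(m)\ge2/m$. Then let $n_{l+1}=\lceil b_le^{S(n_l')}\rceil$, which is at least $2n_l'$.

On $[n_l',n_{l+1}]$, both $S$ and $G$ change by $O(1)$. On $[n_{l+1},n_{l+1}']$ with $l$ large, both $e^{-S}$ and $e^{-S-G}$ are at most $C(n/n_{l+1})^{-3/2}$ times their values at $n_{l+1}$. So the sums of $e^{-S}$ and $e^{-S-G}$ over $(n_l',n_{l+1}']$ are comparable to $b_l$ and $b_le^{-G(n_l')}$, respectively. If $\sigma=1$, then $W$ is admissible although \eqref{plain} fails. If $\sigma=-1$, then \eqref{plain} holds although $W$ is not admissible.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{corlog}}]
For $W=W_b$ we have $S(n)=\ln n+b\ln\ln n+O(1)$. Thus $W_b$ is admissible if and only if
\begin{equation}\label{logseries}
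\sum_{n\ge2}\frac{e^{-G(n)}}{n(\ln n)^b}<\infty.
\end{equation}
Under \eqref{B}, $G$ is bounded, and (ii) follows.

\smallskip
(i) By (ii) we may assume that \eqref{B} fails. Since $\sum1/q_j<\infty$, we then have $\ln q_{j+1}\ge q_j$ for infinitely many $j$. For such $j$ and $q_j\le n<e^{q_j}$,
\[
\abs{G(n)}\le\abs{G(q_j)}+Cq_j^{-2}\ln n=o(\ln q_j),
\]
because $\chi(m)\to0$. These $n$ contribute at least $q_j^{1-b-o(1)}$ to \eqref{logseries}. The series therefore diverges for $b<1$.

\smallskip
(iii) Define $k$ by its partial quotients: $a_{j+1}=2$ for even $j$, and $a_{j+1}=\lceil\exp(q_j^3)\rceil$ for odd $j$. By induction, $q_j$ is even exactly when $j$ is odd. For even $j$ we have $q_{j+1}\le3q_j$. So the terms of $G$ with $Q(m)$ odd have a bounded sum, and all other terms are positive.

Let $j\ge3$ be odd. Then $\ln q_j\le Cq_{j-2}^3$. The range $q_{j-2}\le m<q_{j-1}$ contributes at least $cq_{j-2}$ to $G$. Hence, for $q_j\le n<q_{j+2}$,
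\[
G(n)\ge cq_{j-2}+cq_j^{-2}\ln n-C.
\]
For $b=1$, these $n$ contribute to \eqref{logseries} at most
\[
Ce^{-cq_{j-2}}\int_{1/2}^\infty e^{-cs/q_j^2}\,\frac{ds}s\le Ce^{-cq_{j-2}}\ln q_j\le Cq_{j-2}^3e^{-cq_{j-2}}.
\]
This is summable in $j$, so $W_1$ is admissible.

For the last assertion, fix $b$ and $M$, and normalize $W_b(1)=W_b(2)$. Then $G(n)$ depends on $k$ only through $Q(1),\dots,Q(n)$, so it is a locally constant function of the irrational number $k$. The set $O_{b,M}$ of irrational $k$ for which the sum in \eqref{logseries} exceeds $M$ is therefore relatively open.

Let $p/q\in(0,1)$ be in lowest terms with $q$ odd. For any $n_1$, every irrational $k$ close enough to $p/q$ has $Q(m)=q$ for $q\le m\le n_1$. Then $G(n)\le C-c\ln n$ for $n\le n_1$, with constants depending only on $q$ and $b$. Taking $n_1$ large, we see that $O_{b,M}$ contains all irrational $k$ near $p/q$. Such fractions are dense, so $O_{b,M}$ is dense. The intersection of the sets $O_{b,M}$ over all positive integers $b$ and $M$ is residual, and for $k$ in this intersection no $W_b$ is admissible.
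\end{proof}

\end{document}
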